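\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Blow-Nash types of singularities of modality at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05; Secondary 14P20, 14P25, 32S15.}
\keywords{Blow-Nash equivalence - Modality - Virtual Poincar\'e polynomial}

\begin{document}

\begin{abstract}
We give the complete blow-Nash classification of Nash function germs of modality at most three, in any number of variables. We prove that a germ of finite Milnor number which is blow-Nash equivalent to one of them has the same modality. The bound three is optimal: a germ of modality four can be blow-Nash equivalent to germs of arbitrarily large modality.
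\end{abstract}

\maketitle

Blow-Nash equivalence \cite{F1} is a semi-algebraic version of the blow-analytic equivalence of Kuo, designed to remove the moduli from the classification of real singularities. Fichou \cite{F3} proved that two simple germs are blow-Nash equivalent only if they are analytically equivalent, and that a germ blow-Nash equivalent to a simple germ is simple. Simple germs are those of modality zero. In positive modality the analytic classification has moduli, so a different list is needed. One also wants to know how far the modality itself remains an invariant.

Several classifications have been obtained since. Koike and Parusi\'nski \cite{KP2} classified the germs of two variables up to blow-analytic equivalence, Campesato \cite{C2} classified Brieskorn polynomials, and Priziac \cite{Pr} studied simple germs with a symmetry. Fichou--Fukui \cite{FF} and Campesato \cite{C3} recovered the weights of convenient nondegenerate weighted homogeneous polynomials. To our knowledge, even the unimodal case has not been treated in an arbitrary number of variables.

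We answer both questions up to modality three. The modality and the Milnor number are always those of the complexification. Theorem \ref{thm1} gives a list of polynomial models which represents every nonsimple germ of modality at most three, and in which blow-Nash equivalence reduces to linear equivalence. The list also covers, in every modality, the germs whose residual part begins with $y^3$, $xy^3$ or $xz^2+y^3$. Theorem \ref{thm2} states that each of the modalities $0,1,2,3$ is preserved among germs of finite Milnor number, and that modality $4$ is not.

We compute the zeta functions by a stationary phase argument on spaces of arcs. Unlike in the simple case, they do not suffice. Some signs are detected only by the topology of the link, and there are a bimodal and a trimodal germ with the same zeta functions. We separate these two by an invariant defined on resolutions.

Section \ref{sec1} collects the invariants. Section \ref{sec2} treats perturbations of weighted homogeneous polynomials. In section \ref{sec3} we introduce the models and compare those with the same weights. The main theorems are proved in sections \ref{sec4} and \ref{sec5}.

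\section{Blow-Nash equivalence}\label{sec1}

We use Campesato's characterisation \cite[Propositions 7.7 and 7.9]{C1} as a definition.

\begin{defi}
Nash germs $F,G:(\R^d,0)\to(\R,0)$ are blow-Nash equivalent, written $F\sim G$, if $F=G\circ\varphi$ for a semi-algebraic homeomorphism $\varphi$ such that $\varphi$ and $\varphi^{-1}$ send analytic arcs to analytic arcs and have bounded Jacobian determinants.
\end{defi}

A zero of $F$ is a regular point if and only if $F$ has order one along some arc through it. So having an isolated real critical point is an invariant property. The letter $Q$ always denotes a form $\sum\pm z_i^2$ in additional variables. By the splitting lemma, a singular germ is Nash equivalent to some $f+Q$, where the \emph{residual part} $f$ has order at least three.

\subsection{Zeta functions}
The virtual Poincar\'e polynomial $\beta(A)\in\Z[u]$ \cite{MP,F1} is additive, multiplicative and invariant under Nash isomorphisms. It is the mod $2$ Poincar\'e polynomial for compact nonsingular $A$. Its degree is $\dim A$, and its value at $-1$ is the Euler characteristic with compact supports $\chi_c(A)$.

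For a regular function $P$ on a constructible set $A$, let $\delta(P)$ be the triple formed by
$$\delta^0(P)=u\beta(P=0)-\beta(A),\qquad \delta^\pm(P)=\beta(P=0)-\beta(P=\pm1),$$
and put $\sigma(P)=(\delta^+(P)-\delta^-(P))|_{u=-1}$. These are additive in $A$, and
\begin{equation}\label{van}
\text{$\delta(P)=0$ if $A=A'\times\R$ and $P$ is affine and nonconstant on each line $\{a\}\times\R$.}
\end{equation}

Let $P_n[t]$ be the space of polynomial arcs of degree at most $n$ through $0\in\R^d$. We set $e_n(f)=u^{-nd}\delta(P)$, where $P(\gamma)$ is the coefficient of $t^n$ in $f\circ\gamma$, on the set $\{\gamma\in P_n[t]:\ord f\circ\gamma\ge n\}$. This is a form of the modified zeta function of \cite{KP1,C1}. Put also
$$v_n=u^{-nd}\beta\{\gamma\in P_n[t]:\ord f\circ\gamma>n\},\qquad c_n=-\deg v_n,\qquad \alpha(f)=\liminf c_n/n .$$
Thus $c_n$ is the codimension of the set of arcs along which $f$ has order greater than $n$. Since $e_n^0=uv_n-v_{n-1}$, we have
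\begin{equation}\label{vn}
v_n=u^{-n}+\sum_{j=1}^n u^{j-n-1}e_j^0 .
\end{equation}
The sequence $(e_n)$ is equivalent to the naive and signed zeta functions of \cite{F1}. It determines the multiplicity $m$ of $f$, and $\beta(f_m=0)$, where $f_m$ is the initial form.

\begin{thm}[{\cite{F1,F2}, \cite[Theorem 7.11]{C1}}]\label{inv}
Blow-Nash equivalent germs have the same $e_n$ for all $n$, the same corank and the same index.
\end{thm}

\begin{lemma}\label{cancel}
If $f+Q\sim g+Q$, then $e_n(f)=e_n(g)$ for all $n$. If $f,g$ have three variables, isolated critical points and nonempty links, these links have the same number of components.
\end{lemma}

\begin{proof}
After adding $-Q$ in new variables, we may assume that $Q$ is a sum of forms $zz'$. For $f+zz'$, the arcs with $\ord z=j<n$ contribute nothing to $e_n$, by \eqref{van} applied to the coefficient of $t^{n-j}$ in $z'$. Hence $e_n(f+zz')=u^{1-n}e_n(f)$.

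The local homology of $\{f\le0\}$ at $0$ is a topological invariant, and adding $Q$ only shifts its degrees \cite{GM}. In three variables its total rank is the number of components of the link minus one.
\end{proof}

\subsection{An invariant beyond the zeta functions}
The next proof uses double intersections of divisors and weak factorisation, as does Yasuda's refinement of the motivic Serre invariant \cite{Y}. The factors $1/\nu_i$ come from the topological zeta function \cite{DL}.

\begin{prop}\label{kappa}
Let $f,g\in\R[x,y,z]$ have finite Milnor numbers at $0$, and initial forms $xz^2+y^3$ and $z(y^2+z^2)$. Then $f+Q\not\sim g+Q$ for every $Q$.
\end{prop}

\begin{proof}
Let $\chi(N)\in\{0,1,-1\}$ be congruent to $N$ modulo $3$. For positive integers put $[N,N']=\mathbf 1_{N=3}\,\chi(N')+\mathbf 1_{N'=3}\,\chi(N)$. Then
\begin{equation}\label{symb}
[N,N]=0,\qquad [N,N']=[N,N+N']+[N+N',N'].
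\end{equation}
Consider a function and a top degree form on a smooth real variety, whose divisors $\sum N_iE_i$ and $\sum(\nu_i-1)E_i$ are supported on a simple normal crossing divisor. Let $p$ be a real point where both are regular. If exactly two components with $N_i>0$ pass through $p$, with multiplicities $N,N'$, put
$$c(p)=[N,N']\prod_{p\in E_i,\ N_i=0}\nu_i^{-1}.$$
Otherwise put $c(p)=0$. We integrate constructible functions against $b=\beta|_{u=1}$. For a polynomial $F$, a log resolution $\pi$, and the pull-backs of $F$ and $dx$, set $\kappa(F)=\int_{\pi^{-1}(0)}c\,db$.

\emph{Blowing up.} Blow up a smooth centre having normal crossings with the divisor. Near $p$, add coordinate hyperplanes with $(N,\nu)=(0,1)$ so that the centre is $\bigcap_{j\in J}E_j$. The new divisor $E_0$ has $N_0=\sum_JN_j$ and $\nu_0=\sum_J\nu_j$. As $b(\R^*)=0$, the integral of $c$ on the fibre over $p$ is the sum of its values at the coordinate points. At the $j$-th of these, $E_j$ is replaced by $E_0$. The sum equals $c(p)$: use $\sum\nu_j/\nu_0=1$ if no $N_j$ with $j\in J$ is positive, and \eqref{symb} if one or two are; otherwise all terms vanish. So the integral of $c$ is unchanged.

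\emph{Invariance.} Let $\varphi:U\to U'$ be a blow-Nash equivalence between polynomials $F,G$, with $U$ connected. By \cite{BM1} there is a log resolution $\pi:M\to\mathbb P^d$ of $F$ such that $\varphi\circ\pi$ is Nash on $M_U=\pi^{-1}(U)$. In particular the Zariski closure $Z\subset\mathbb P^d\times\mathbb P^d$ of the graph of $\varphi$ is irreducible.

Normalise the Zariski closure of the graph of $\varphi\circ\pi$. By the Artin--Mazur construction \cite[8.4.4]{BCR}, $M_U$ becomes an open set of smooth real points. Resolving away from it, we get a smooth projective $Y_1$, birational over $Z$ and containing $M_U$. Being proper over $U$, the set $M_U$ is a union of components of the real locus over $U\times U'$. In the same way $\varphi^{-1}$ gives $M'_{U'}\subset Y_2$.

Choose a dense open $W\subset Z$ over which both $Y_i$ are isomorphic to $Z$, and on which the function and the two volume forms are invertible. After blowings-up as above, the complements of $W$ in the $Y_i$ are simple normal crossing divisors. Weak factorisation \cite[Theorem 0.3.1]{AKMW} then joins $Y_1$ to $Y_2$ by such blowings-up and their inverses, over $Z$ and outside $W$. Their real fibres are nonempty and connected, so they identify the components over $U\times U'$. They match $M_U$ with $M'_{U'}$, since both meet $W$ in the graph of $\varphi$. There the two volume forms have the same divisor, by the Jacobian condition. Hence $\kappa(F)=\kappa(G)$. The case $\varphi=\mathrm{id}$ shows that $\kappa$ does not depend on $\pi$.

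\emph{Computation.} We may assume $Q\neq0$. Let $C\subset\mathbb P^2$ be the curve $f_3=0$. For $f+Q$, blow up the origin. The exceptional divisor has multiplicity $2$, and there are normal crossings except along the vertex $\mathbb P^2$ of the quadric cone $Q=0$. Blow up this vertex. The new divisor $E$ has multiplicity $3$ and is a projective bundle over $\mathbb P^2$. The rest of the total transform cuts out on $E$ the divisor $D=3H+C'$, where $H$ is a hyperplane subbundle and $C'$ is the preimage of $C$.

Complete the resolution above $D$. All further divisors have multiplicity at least $4$. Thus $\kappa(f+Q)=\sum\chi(n_j)b(D_j^\circ)$, where $\sum n_jD_j$ is the pull-back of $D$ to a log resolution of $(E,D)$, and $D_j^\circ$ is $D_j$ minus the other components. By the arguments above, any log resolution which is an isomorphism outside $D$ gives the same sum. We take the one induced by a resolution of $C$. As $\chi(3)=0$ and $b(\R)=1$, we obtain the corresponding sum for $(\mathbb P^2,C)$.

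For the cuspidal cubic the multiplicities are $1,2,3,6$, and the first two open strata are affine lines, so $\kappa(f+Q)=0$. For $z(y^2+z^2)$ only the real line, minus a point, contributes, so $\kappa(g+Q)=1$.
\end{proof}

\section{Weighted homogeneous case}\label{sec2}

Fix rational weights $0<w_i<1/2$ and put $|w|=\sum w_i$. We also write weights as $(\omega_1,\dots,\omega_d;N)$, with $w_i=\omega_i/N$. A germ $f$ has \emph{head} $h$ if all monomials of $h$ have weight $1$ and all those of $f-h$ have greater weight.

\begin{defi}
A head $h$ is \emph{admissible} if its real critical locus consists of the origin and of \emph{branches}, involving pairwise disjoint sets of coordinates, of the following form. After renumbering, a branch is an axis $x_1=s$ or a cusp $(x_1,x_2)=(\pm s^2,s^3)$, the other coordinates being zero. Moreover, at the point $s=\xi\ne0$, the quadratic Taylor term $H_\xi(\eta_2,\dots,\eta_d)$ of $h$ on the slice $x_1=\mathrm{const}$ must be nondegenerate. We put $\ell=1/w_1$ for an axis and $\ell=2/w_1$ for a cusp.
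\end{defi}

Let $f$ have an admissible head. The implicit function theorem, after weighted rescaling, shows that the equations $\partial_2f=\dots=\partial_df=0$ define a unique curve $\Gamma(s)$ which has the same coordinate $x_1$ as the branch and differs from it by terms of higher weight. By uniqueness it is a real power series in $s$. Write
$$f(\Gamma(s))=cs^k+\cdots,\qquad c\neq0,\quad k>\ell,\quad \epsilon=\sgn c.$$
The pair $(k,\epsilon)$ is the \emph{tail} of $f$ on the branch. Its order $k$ is finite when the real critical point is isolated, which we assume from now on.

Let $m_k$ be $x_1^k$ for an axis, and $(\pm x_1)^{k/2}$ or $x_2(\pm x_1)^{(k-3)/2}$ for a cusp. It equals $s^k$ on the branch and vanishes to order at least two on the other branches. So $h+\sum\epsilon m_k$, with one term for each branch, has tails $(k,\epsilon)$.

\subsection{Triviality}
When there are no branches, the following is the weighted triviality theorem of Fukui--Paunescu \cite{FP}; see \cite{F1} for the Nash setting.

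\begin{prop}\label{triv}
Let $h_\theta$, $\theta\in[0,1]$, be a polynomial family of admissible heads with the same weights and branches. If $f_0,f_1$ have heads $h_0,h_1$ and the same tails, then $f_0\sim f_1$.
\end{prop}

\begin{proof}
Start from $F=h_\theta+(1-\theta)(f_0-h_0)+\theta(f_1-h_1)$. Adding $c\,m_j$ for one branch adds $c$ to the coefficient of $s^j$ in $F\circ\Gamma$. It changes no other coefficient of weight at most $j/\ell$ on any branch, because the derivative of $F\circ\Gamma$ with respect to $c$ is $m_j\circ\Gamma$. Adding such terms in order of increasing weight, with $c(0)=c(1)=0$, we obtain a Nash family $F$ from $f_0$ to $f_1$ with constant tails.

Let $X$ be the weighted blowing-up of the origin. Near a real point of its exceptional divisor, $X$ is a cyclic quotient of a chart $x_1=\pm\lambda^{\omega_1}$, $x_j=\lambda^{\omega_j}\eta_j$, in which $F=\lambda^NG$. We claim that
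$$\partial_\theta G\in(NG+\lambda\partial_\lambda G,\ \partial_{\eta_2}G,\dots,\partial_{\eta_d}G).$$
Away from the branches this is the unit ideal, by Euler's relation. On a branch, the equations $\partial_\eta G=0$ define a smooth surface with coordinates $(\lambda,\theta)$. On this surface $G$ is a unit times a power of $\lambda$, since the tail is constant. The claim follows.

We thus have a local vector field $\partial_\theta+v$, tangent to $\lambda=0$, which annihilates $F$. After averaging it descends to $X$. Let $\pi:M\to X\to\R^d$ be given by the canonical resolution of $X$ and its exceptional divisor. Local isomorphisms lift to this resolution \cite{BM2}, so the field lifts and is tangent to each exceptional component. By Cartan's Theorem B there is such a field on a whole neighbourhood of $\pi^{-1}(0)\times[0,1]$. Its flow gives an analytic automorphism $\Psi$ of $(M,\pi^{-1}(0))$ with
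$$f_1\circ\pi\circ\Psi=f_0\circ\pi,\qquad J\circ\Psi=\psi J.$$
Here $J$ is the squared Jacobian of $\pi$ for a Nash metric, and $\psi$ is a positive analytic function.

An analytic solution of Nash equations near a compact semi-algebraic subset of a Nash manifold can be approximated by Nash solutions \cite{CRS,FS}. So we may take $\Psi$ and $\psi$ to be Nash. As $J^{-1}(0)=\pi^{-1}(0)$, the map $\pi\circ\Psi\circ\pi^{-1}$ is a blow-Nash equivalence.
\end{proof}

\subsection{Spaces of arcs}
Let $h^{(n)}$ be the restriction of $h$ to the span of the coordinates with $nw_i\in\Z$. For a branch with tail $(k,\epsilon)$ and an integer $a$ with $n/k\le a<n/\ell$, put $p_j=a\ell w_j+(n-a\ell)/2$ for $j\geq2$, and
$$\tau_{n,a}=u^{-a\ell w_1-\sum\lfloor p_j\rfloor}\,\delta\big(H_\xi(\eta)+\mathbf 1_{n=ak}\,\epsilon\xi^k\big).$$
Here $\xi$ runs over $\R^*$, while $\eta_j$ runs over $\R$ if $p_j\in\Z$ and is zero otherwise.

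\begin{prop}\label{formula}
If $f$ has an admissible head $h$, then
$$e_n(f)=u^{-\sum\lfloor nw_i\rfloor}\delta(h^{(n)})+\sum_{\text{branches}}\ \sum_{n/k\le a<n/\ell}\tau_{n,a}.$$
\end{prop}

\begin{proof}
For an arc $\gamma$, let $\lambda=\min\ord(x_i)/w_i$, and let $\bar x$ be the vector of the coefficients of $t^{\lambda w_i}$ in the $x_i$. The arcs with $\lambda\ge n$ give the first term.

Suppose that $\lambda<n$ and $\partial_ih(\bar x)\ne0$. Then $\partial_if\circ\gamma$ has order $\lambda(1-w_i)$. Adding $ct^{\lambda w_i+n-\lambda}$ to $x_i$ preserves $\lambda$ and $\bar x$, and adds $c\,\partial_ih(\bar x)t^n$ to $f\circ\gamma$ modulo $t^{n+1}$. By \eqref{van} these arcs contribute nothing.

For the remaining arcs $\bar x$ is a point $s=\xi$ of a branch, and $\lambda=a\ell<n$ with $a$ an integer. Write $\gamma=\Gamma(s(t))+(0,\eta(t))$ modulo $t^{n+1}$, where $s(t)=\xi t^a+\cdots$. Put $b=\min(\ord\eta_j-a\ell w_j)>0$. The Taylor expansion of $f$ in $\eta$ has no linear term, and its terms of degree $i\ge2$ have order at least $a\ell+ib$. If $a\ell+2b<n$, the previous argument applies to some $\eta_j$, since $H_\xi$ is nondegenerate.

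There remain the arcs with $\ord\eta_j\ge p_j$ for all $j$. For them $f\circ\gamma\equiv f(\Gamma(s(t)))+H_\xi(\bar\eta)t^n$, where $\bar\eta_j$ is the coefficient of $t^{p_j}$. They contribute $\tau_{n,a}$ if $ak\ge n$, and nothing otherwise.
\end{proof}

\begin{cor}\label{asym}
Let $f,g$ have admissible heads $h,\tilde h$ for the weights $w$, with $|w|\le1$.
\begin{enumerate}
\item If $h$ has no branch, or if $|w|\le(d-1)/2$, then $\alpha(f)=|w|$.
\item Assume that $e_j(f)=e_j(g)$ for all $j$. Then $\delta(h^{(n)})=\delta(\tilde h^{(n)})$ whenever $n\le\ell$ for all branches of both heads. This equality holds for every $n$ if $|w|<(d-1)/2$ and the heads have the same branches and forms $H_\xi$, up to rescaling the $\eta_j$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\deg\tau_{n,a}\le-n|w|-(n-a\ell)\big(\frac{d-1}2-|w|\big)+O(1)$. With \eqref{vn} this gives $\alpha\ge|w|$. The arcs with $\ord x_i>nw_i$ give the opposite inequality.

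The first part of (2) is immediate. In the second, the terms $\tau_{n,a}$ of $f$ and $g$ agree unless $a\le n/k$ for one of the two tails. In that case $n-a\ell\ge n(1-\ell/k)$. Since $h^{(n)}$ is periodic in $n$, we conclude by letting $n$ tend to infinity in a residue class and comparing degrees.
\end{proof}

The substitution $\eta_j\mapsto\xi^{p_j}\eta_j$ puts the function in $\tau_{n,1}$ in the form $\xi^n(R(\eta)+\varepsilon)$. Here $R$ is a nondegenerate quadratic form, and $\varepsilon$ equals $\epsilon$ for $n=k$ and $0$ for $n<k$.

\begin{lemma}\label{values}
\begin{enumerate}
\item Let $P=\xi^n(R(\eta)+\varepsilon)$ on $\{\xi\ne0\}$, with $\varepsilon\in\{0,\pm1\}$.
\begin{enumerate}
\item If $R$ has rank $0$, then $\delta^0=(u-1)(u-1-|\varepsilon|u)$ and $\delta^\pm=u-1-|\varepsilon|u\mp\mathbf 1_{2|n}\,\varepsilon$. If $R$ is a hyperbolic plane, these values are multiplied by $u$.
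\item If $R=\rho\eta^2$ with $\rho=\pm1$, then $\delta^0=-\rho\varepsilon u(u-1)$, and $\sigma=2\rho(2-|\varepsilon|)$ for even $n$.
\item If $R$ is definite of rank $2$, then $\delta^0$ determines $\varepsilon$.
\end{enumerate}
\item For a binary quartic $q(x,y)$, the restriction of $xz^2+q$ to $\{x\ne0\}$ has $\delta^0=0$.
\item Let $xz^2+g(x,y)$ be weighted homogeneous with $g\neq0$, and let $n_\pm$ be the number of half-branches of $g=0$ in $\{\pm x>0\}$. Then
$$\sigma(xz^2+g)=n_+-n_-+\sgn g(0,1)+\sgn g(0,-1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a direct count. In (c), $\beta(R+\varepsilon=0)$ takes the values $0$, $1$, $u+1$.

For (2), put $y=x\eta$ and $z=x^2\zeta$. The zero set becomes $x\zeta^2+q(1,\eta)=0$. Solving for $x$ where $q(1,\eta)\neq0$, and for $\zeta$ elsewhere, gives $\beta=u(u-1)$.

For a weighted homogeneous $P$ we have $\sigma(P)=\int\sgn P\,d\chi_c$. In (3), the integral over $z$ is $-(1+\mathbf 1_{g=0})\sgn x$ for $x\ne0$, and $-\sgn g(0,y)$ for $x=0$. Integrating over $(x,y)$ gives the formula.
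\end{proof}

\section{Blow-Nash types of the models}\label{sec3}

\subsection{The list}
For $r>1$, let $C_r$ denote any of the polynomials
$$y^3\pm x^{3r}\ \ (3r\in\Z,\ r\notin\Z),\qquad y^3\pm x^{2r}y\ \ (2r\in\Z),\qquad y^3\pm x^ry^2\ \ (r\in\Z).$$
In the following table all signs are independent, and one term is chosen from each pair of braces. The weights are all equal in rows 1 and 5, and are determined by the head in the other rows.

{\small
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
&\text{heads}&\text{modality}\\ \hline
1& y(x^2\pm y^2),\ \ xy^2&0\\
&\pm x^4\pm y^4,\ \ xy(x^2-y^2),\ \ \pm y^2(x^2\pm y^2),\ \ \pm x^2y^2&1\\
&y(x^4\pm y^4),\ \ y(x^2-y^2)(x^2-2y^2),\ \ xy^2(x^2\pm y^2),\ \ x^2y^2(x+y)&3\\ \hline
2& C_r&\lfloor r\rfloor-1\\
&xC_r&\lfloor r\rfloor\\
&x^2C_r\quad(r<2)&3\\ \hline
3&\pm y^4+\{x^5,\ x^4y\}&1\\
&\pm y^4+\{\pm x^6,\ x^5y,\ x^7\},\ \ \pm(y^2-x^3)(y^2-cx^3)\ \ (c=0,1,2)&2\\ \hline
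4&\{xy^4,\ y^5\}+\{\pm x^6,\ x^5y\}&3\\ \hline
5&x(y^2+z^2)+\{0,\ \pm x^3\},\ \ xyz+\{0,\ z^3,\ y^3+z^3\}&1\\ \hline
6&xz^2+C_r&\lfloor r\rfloor\\ \hline
7&y^2z+xz^2+\{\pm x^4,\ x^3y\}&1\\
&y^2z+xz^2+\{\pm x^5,\ \pm x^3z,\ x^5\pm3x^3z,\ \pm x^2y^2,\ x^4y,\ \pm x^6\}&2\\ \hline
8&z(y^2\pm z^2)\pm x^4&1\\
&z(y^2\pm z^2)+\{x^3y,\ x^3z,\ x^5\}&2\\ \hline
9&xz^2+\{\pm x^4\pm y^4,\ \pm(y^2-x^2)(y^2-2x^2),\ xy(y^2\pm x^2),\ xy^2(y\pm x)\},&3\\
&xz^2\pm y^2\{x^2\pm y^2,\ (y-x)(y-2x)\},\ \ (x+y)z^2\pm x^2y^2&3\\ \hline
10&x(z^2+C_r)\quad(r<2)&3\\ \hline
11&xz^2\pm y^4+\{\pm x^5,\ x^4y\}&3\\ \hline
12&xz^2+\{\pm x^2y^2,\ \pm x^3y,\ \pm x^4\}+\{y^3z,\ y^5\}&3
\end{array}$$}

Differentiation shows that these heads are admissible. A cusp occurs in row 3 for $c=1$, in rows 7 and 8 for the term $\pm x^3z$ alone, in row 9 when $x$ divides the head, and in row 10. Up to rescaling, $H_\xi$ is $\pm\xi^i\eta^2$ when $d=2$. When $d=3$ it is $\xi\eta^2\pm\xi^i\eta'^2$ or $\xi\eta\eta'$ on an axis, and it is hyperbolic on a cusp.

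\begin{defi}
A \emph{residual model} is a polynomial $h+\sum\epsilon m_k$, where $h$ is in the table and a tail $(k,\epsilon)$, with $k>\ell$, is chosen on each branch. A \emph{model} is the sum of a residual model and a form $Q$.
\end{defi}

We say that $f$ \emph{lies above} a system of weights if all its monomials have weight at least $1$. The next proposition follows the method of Arnold's determinator \cite{Ar}.

\begin{prop}\label{list}
Let $f$ be a Nash germ of multiplicity $m\geq3$, in two or three variables, with an isolated real critical point. In suitable Nash coordinates one of the following holds.
\begin{enumerate}
\item The germ has an admissible head which is joined to a head of the table by families as in Proposition \ref{triv}. In particular $f$ is blow-Nash equivalent to a residual model.
\item The germ is \emph{deep}, meaning that it is in one of the cases below.
$$\begin{array}{c|l|l}
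d&\text{initial form}&\text{$f$ lies above}\\ \hline
2&m\geq6&(1,1;6)\\
2&\pm y^4&(1,2;8)\\
2&m=5&(1,2;8)\text{ or }(2,3;14)\\
3&z^3,\text{ or }m\geq4&(3,3,4;12)\\
3&z(y^2\pm z^2)&(1,2,2;6)\\
3&y^2z+xz^2\text{ or }xz^2&(1,2,3;7),\ (2,3,5;12),\ (2,1,2;6)\text{ or }(1,1,2;5)
\end{array}$$
\end{enumerate}
\end{prop}

\begin{proof}
In each case we vary the weights, keeping the known part of $f$ of weight $1$, until further monomials of $f$ reach weight $1$.

Let $d=2$ and $m\le5$. If $f_m$ has no real triple factor, it is the head, and we are in row 1. If $y$ is a factor of multiplicity exactly three, the known part is $x^{m-3}y^3$, and only the monomials $x^i,x^iy,x^iy^2$ can reach weight $1$. We remove the last ones, up to an arbitrarily high degree, by substitutions $y\mapsto y+cx^j$. The \L ojasiewicz inequality for the gradient forces some $x^i$ or $x^iy$ of bounded degree to remain. The head is then $x^{m-3}(y^3+bx^{2r}y+cx^{3r})$ with $(b,c)\neq0$. This gives row 2, or the weights $(1,2;8)$ when $m=5$ and $r\ge2$.

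Let $d=3$. If the cubic curve $f_3=0$ has at most nodes, we are in row 5. Otherwise $f_3$ is linearly equivalent to $xz^2+y^3$, $y^2z+xz^2$, $z(y^2\pm z^2)$, $xz^2$, $z^3$ or $0$. The first case is treated as row 2, removing also $x^iz$ and $x^iyz$, and gives row 6. If $f_3=xz^2$, the head for $(2,2,3;8)$ is $xz^2+q(x,y)$ with $q$ a quartic. If $q=0$, then $f$ lies above $(1,1,2;5)$. If $xq$ has no real triple factor, we are in row 9.

The remaining cases, after a linear change, are listed below. A monomial in brackets is removed first by $z\mapsto z+cx^2$. If none of the listed monomials occurs, then $f$ lies above the weights in the last column.
$$\begin{array}{l|l|c|l}
\text{known part}&\text{monomials that can enter}&\text{row}&\text{otherwise}\\ \hline
\pm y^4&x^5;\ x^4y;\ x^3y^2,x^6;\ x^5y;\ x^7&3&(1,2;8)\\
xy^4\text{ or }y^5&x^6;\ x^5y&4&(2,3;14)\\
y^2z+xz^2&x^4;\ x^3y;\ [x^2y^2],x^3z,x^5;\ x^4y;\ x^6&7&(1,2,3;7)\\
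z(y^2\pm z^2)&x^4;\ x^3y,x^3z;\ x^5&8&(1,2,2;6)\\
xz^2+xy^3&[x^3z],x^5;\ x^4y;\ x^6&10&(1,2,3;7)\\
xz^2\pm y^4&[x^3z],x^5;\ x^4y&11&(2,3,5;12)\\
xz^2\pm\{x^2y^2,x^3y,x^4\}&y^3z;\ y^5&12&(2,1,2;6)
\end{array}$$

It remains to deform the heads that have parameters. We put the branches in standard position by a weighted homogeneous coordinate change. We then move the simple real roots and the nonreal roots of a polynomial in one variable, keeping the real double roots fixed.
\begin{itemize}
\item In row 1 we keep the cyclic pattern of the real roots and the signs. In rows 2 and 6 we keep the pattern of the real roots of $y^3+by+c$.
\item In rows 3 and 7 the heads are $\pm P(y^2,x^3)$ and $y^2z+xP(z,x^2)$, with $P$ a monic quadratic form. We keep the multiplicities and the signs of its real roots.
\item In row 9 we keep the degree, the leading sign and the pattern of the real roots of $q(1,y)$. Up to $y\mapsto-y$ there are $14$ possibilities in degree four and $4$ in degree three.
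\end{itemize}
In row 8 the head is $f_3+x^3l(y,z)$ with $l$ linear. The symmetries of $f_3$ act transitively on its real roots and on the intervals between them, so it only matters whether $l$ divides $f_3$. In row 5, a cubic without real singular point can be perturbed to a smooth one, and the Weierstrass form gives two deformation classes. A cubic with a real node is $x(y^2+z^2)+c(y,z)$, where we let $c$ tend to $0$, or $xyz+by^3+cz^3$.
\end{proof}

For a germ of finite Milnor number in case (1), the modality is the number in the table. This is part of the complex classification. Rows 1 to 3 with $m\le4$ and rows 5 to 8 belong to the series $D,E,J,X,Y,Z,W,T,Q,S,U$ of Arnold \cite{Ar}. The other germs are the trimodal members of the series $N$ and $V$; see Wall \cite{W}.

\begin{rmk}
Here is a check of the value $3$ for $N$ and $V$. Over $\mathbb C$, fixing the weights, the branches and the orders of the tails defines a family of some codimension $c$ among singular germs, with $\mu-1-c$ moduli. Without branches this is the inner modality, which is $3$. Each additional branch in rows 1 and 9, and each unit increase of an order, adds one to both $\mu$ and $c$. For the shortest tails, $(\mu,c)$ is $(18,14)$, $(19,15)$, $(20,16)$ in row 2, then $(17,13)$, $(18,14)$, $(19,15)$ in row 10, and $(17,13)$, $(18,14)$ in row 12. As surface singularities all these germs have geometric genus one and a $3$-jet which is not a cube. By semicontinuity, no family with more moduli occurs nearby.
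\end{rmk}

\begin{lemma}\label{four}
A germ of finite Milnor number which is deep, or of corank at least four, has modality at least four.
\end{lemma}

\begin{proof}
The modality is upper semicontinuous. For a semi-quasihomogeneous germ it equals the inner modality \cite{V}, that is, the number of monomials of weight at least $1$ in a monomial basis of the Milnor algebra. A deep germ deforms to a semi-quasihomogeneous germ with the weights of one of
\begin{gather*}
x^6+y^6,\quad x^8+y^4,\quad x^7+xy^4,\quad x^4+y^4+z^3,\quad x^6+y^3+z^3,\\
x^7+y^2z+xz^2,\quad x^6+y^4+xz^2,\quad x^5+y^5+xz^2.
\end{gather*}
The inner modalities are $6,4,4,4,5,4,4,7$. In corank at least four we deform to a germ whose residual part begins with a nonsingular cubic in four variables. It has modality $5$.
\end{proof}

\subsection{Classification of the heads}

\begin{prop}\label{heads}
Two residual models with the same row, the same weights and the same $e_n$ have linearly equivalent heads.
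\end{prop}

\begin{proof}
Whenever we use $h^{(n)}$ below, Corollary \ref{asym}(2) shows that $\delta(h^{(n)})$ is the same for both models. If $h^{(n)}$ is $\pm x^n$ or $\pm y^n$ with $n$ even, or $xz^2\pm x^n$ with $n$ odd, then $\delta$ determines the sign. This settles rows 4 and 11, and all the signs of this kind in the other rows.

\emph{Rows 1 and 5.} We use $h^{(m)}=h$. The six cubic curves have $\beta=u+2$, $u+1$, $2u+2$, $3u$, $2u$, $u$. The binary quartics differ by their numbers of positive and negative sectors. The binary forms of odd degree differ by their numbers of real lines, except for $y(x^4-y^4)$ and $x^2y^2(x+y)$. For the latter, the tails give a nonzero contribution to $e_6$ by Lemma \ref{values}(1a).

\emph{Rows 2, 6 and 10.} Put $n=1/w_x$. In row 2 the map $\iota(x,y)=(-x,(-1)^{m-3}y)$ changes the sign in $C_r$ when $r$ has denominator $2$. When $n$ is an odd integer, it changes the signs of $x^{3r}$ and $x^ry^2$. In rows 6 and 10, when $r$ has denominator $2$, the sign is detected by $\sigma(h)=\mp2$, by Lemma \ref{values}(3). The remaining signs for $r\notin\Z$ are read on $h^{(n)}$.

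Let $r\in\Z$. In row 2, and in row 6 with $r$ even, $h^{(n)}$ is $C_r$ or $xC_r$. Its zero set gives the number of real roots of $C_r(1,y)$. For even $n$, the sign of $x^ry^2$ is that of $\sigma(h^{(n)})$. In row 6 with $r$ odd, we obtain $\beta\{z^2+C_r(1,y)=0\}$, which takes the four values $u$, $2u+1$, $u+1$, $u-1$.

\emph{Row 3.} For the weights $(2,3;12)$, the restrictions $h^{(4)}$ and $h^{(6)}$ give the signs of the coefficients of $y^4$ and $x^6$, including vanishing. If they are equal, no axis is a branch, and $h^{(12)}=h$ gives the number of real roots of $P$.

\emph{Row 7.} For $w_x=1/5$, the restriction $h^{(5)}$ gives the number of distinct real roots of $P$. If there are two, no axis is a branch. Then $\sigma(h^{(10)})$ is twice the sum of their signs, by Lemma \ref{values}(3), and this separates the five heads. If there is one, the sign of $x^2y^2$ is read on $e_6$, by Lemma \ref{values}(1b).

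\emph{Row 8.} The cubic is read on $h^{(3)}$. The terms $x^3y$ and $x^3z$ differ by the nonzero contribution $\tau_{10,1}$.

\emph{Row 9.} Write $h=xz^2+q$, after a linear change if necessary. The eighteen heads differ by the class of $q=h^{(4)}$ in row 1 and by $\sgn q(0,1)$. By Lemma \ref{values}(2), the head contributes $u^{-5}(u-1)$ to $e_8^0$ if $q(0,1)=0$, and nothing otherwise. The tails contribute an integer multiple of $u^{-6}(u-1)$. So the vanishing of $q(0,1)$ is determined. If $q(0,1)\ne0$, the two heads have the same branches and forms $H_\xi$, and we use $\sigma(h^{(8)})=2\sgn q(0,1)$.

\emph{Row 12.} The sign of $x^2y^2$ is read on $e_4$, by Lemma \ref{values}(1b). The sign of $x^3y$ is given by $\sigma(h)$ in the presence of $y^5$. It is changed by $(y,z)\mapsto(-y,-z)$ in the presence of $y^3z$.
\end{proof}

The linear equivalences used here are signed permutations of the coordinates, and they take models to models.

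\subsection{Classification of the tails}

\begin{prop}\label{tails}
Let $f,g$ be residual models with the same head. If $f+Q\sim g+Q$, then $f$ and $g$ are linearly equivalent.
\end{prop}

\begin{proof}
Call a branch \emph{neutral} if $H_1$ and $H_{-1}$ have the same signature. This means that $H_\xi=\pm\xi^{2i}\eta^2$, or that $H_\xi$ is hyperbolic for all $\xi$. On a neutral branch with a tail of odd order, the terms $\tau_{n,a}$ do not depend on $\epsilon$. We call such signs \emph{hidden}.

We first show that the tails of $f$ and $g$ agree, up to hidden signs and symmetries of $h$. Leave aside the heads $xz^2+xy^2(y\pm x)$ for the moment. For every other head, permutations of the coordinates preserving $h$ induce all permutations of the branches. In Proposition \ref{formula}, cancel the tails common to $f$ and $g$, disregarding hidden signs. Suppose that some tails remain, and let $k$ be their least order.

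For $n<2k$ the terms with $a\ge2$ agree. Comparing $e_k$, we find that
$$\sum_i\delta\big(\xi^k(R+\varepsilon_i)\big)$$
is the same for $f$ and $g$. Here $\varepsilon_i$ is the sign of the $i$-th remaining tail if its order is $k$, and $0$ otherwise. We apply Lemma \ref{values}(1).

In case (a), the sum gives the number of tails of order $k$, and their signs if $k$ is even. If $k$ is odd the signs are hidden. Case (c) occurs only with a single branch, and gives $\varepsilon_1$. In case (b) there are at most two branches. The sum gives $\sum\varepsilon_i$, and also $\sum|\varepsilon_i|$ if $k$ is even.

So we find a further common tail, which is a contradiction, unless $k$ is odd and the $\varepsilon_i$ are $(1,-1)$ for one germ and $(0,0)$ for the other. In that case the terms $\tau_{k+1,1}$ are absent for the first germ. For the second their sum is nonzero, by (a) or (b), since $k+1$ is even. This contradicts $e_{k+1}(f)=e_{k+1}(g)$.

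The heads $xz^2+xy^2(y\pm x)$ have one axis and one cusp, which we compare separately. Relative to a longer tail, a tail of order $k$ changes $e_k^0$ by $\mp\epsilon(u-1)u^{2-k}$ on the axis, and by $-(u-1)u^{3-k}$ on the cusp. These are linearly independent. So $e_k^0$ gives $\varepsilon$ on the axis and $|\varepsilon|$ on the cusp, and then $e_k^\pm$ gives the sign on the cusp if $k$ is even.

It remains to treat the hidden signs. A symmetry of $h$ which reverses one branch and fixes the others changes such a sign. For a cusp we use $x_2\mapsto-x_2$, in row 1 a reflection, and in row 2 the map $\iota$. Two families are left, and we use the number of components of the link (Lemma \ref{cancel}).

The first is $xyz+\epsilon_1x^{k_1}+\epsilon_2y^{k_2}+\epsilon_3z^{k_3}$, where the terms with $k_i=3$ belong to the head. We may change the signs of any two coordinates. If some $k_i$ is even, this removes all hidden signs. If all $k_i$ are odd, only $\epsilon=\epsilon_1\epsilon_2\epsilon_3$ remains, and we may compute the link with all $\epsilon_i=\epsilon$. It is a smoothing of the three coordinate great circles. For $\epsilon=1$ the four positive octants are joined along a tree, and the link is connected. For $\epsilon=-1$ three of them form a cycle and the fourth is isolated, so the link has three components.

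The second is $xz^2+y^3-x^ry^2+\epsilon x^k$, with $r$ and $k$ odd. For small $x\ne0$, the slice of the zero set consists of one unbounded curve and, exactly when $\epsilon=1$, an oval. The unbounded curves are joined through the $z$-axis. So the link has three components for $\epsilon=1$, and one for $\epsilon=-1$.
\end{proof}

\section{Classification of singularities of modality at most three}\label{sec4}

Germs of corank at most one and finite Milnor number are simple, and are covered by \cite{F2,F3}. The following theorem classifies the others.

\begin{thm}\label{thm1}
Every Nash germ of corank at least two and modality at most three is blow-Nash equivalent to a model. Two models are blow-Nash equivalent if and only if they are linearly equivalent.
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{list} and Lemma \ref{four}. For the second, Theorem \ref{inv} allows us to write the models as $f+Q$ and $g+Q$. By Lemma \ref{cancel} and Propositions \ref{heads} and \ref{tails}, it suffices to show that $f$ and $g$ have the same row and weights. They have the same $m$, $\beta(f_m=0)$ and $\alpha$. By Corollary \ref{asym}, $\alpha=|w|$ except possibly for the head $xy^2$, which is recognised by its two real lines.

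Let $d=2$. For $m=3$, the value of $\alpha$ is $2/3$ in row 1 and $(1+r)/3r$ in row 2. For $m=4$, it is $1/2$ in row 1 and smaller in rows 2 and 3, which differ by their numbers of real lines. It is $(1+r)/(1+3r)$ in row 2, and it determines $w_x=\alpha-1/4$ in row 3. For $m=5$, the eight systems of weights have the distinct sums
$$\tfrac25;\qquad\tfrac7{18},\ \tfrac5{13},\ \tfrac8{21};\qquad\tfrac38,\ \tfrac7{19},\ \tfrac{11}{30},\ \tfrac9{25}.$$

Let $d=3$. Only row 5 has $\alpha=1$. The curve $f_3=0$ has $\beta=u+1$ in row 6, $\beta=u+1$ or $3u+1$ in row 8, and $\beta=2u+1$ in rows 7 and 9 to 12. The models of rows 6 and 8 have finite Milnor numbers, since their heads have no nonreal critical branch. So Proposition \ref{kappa} separates these two rows. In each of them, $\alpha$ determines the weights.

In row 7 the values of $\alpha$ are $\frac{15}{16},\frac{12}{13},\frac9{10},\frac{15}{17},\frac78$. In row 9 the value is $\frac78$, and in row 10 the values are $\frac{13}{15},\frac{19}{22},\frac{31}{36}$. The weights in the last two rows are
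\begin{equation}\label{last}
\begin{array}{ll}
\text{row 11:}&(4,5,8;20),\ (6,8,13;32),\\
\text{row 12, with }y^3z\text{:}&(4,3,5;14),\ (5,4,7;19),\ (6,5,9;24),\\
\text{row 12, with }y^5\text{:}&(6,4,7;20),\ (8,6,11;30),\ (10,8,15;40).
\end{array}
\end{equation}
Exactly three values of $\alpha$ occur twice.

\emph{The value $7/8$.} The model of row 7 has $e_4^+=e_4^-$ and $e_6^+\ne e_6^-$. In row 9, the equality $e_4^+=e_4^-$ forces $q$ to have as many positive as negative sectors. Then $q$ has no real double root, and $e_6^+=e_6^-$.

\emph{The value $17/20$.} For $(4,5,8;20)$ we have $e_8^0=0$. For $(6,4,7;20)$ the head contributes $u^{-5}(u-1)$ to $e_8^0$. The term $\tau_{8,1}$, if present, contributes an integer multiple of $u^{-6}(u-1)$, and $\tau_{8,2}$ contributes nothing by Lemma \ref{values}(2). So $e_8^0\ne0$.

\emph{The value $5/6$.} We have $e_4^0=0$ for $(6,5,9;24)$, and $e_4^0\ne0$ for $(8,6,11;30)$.
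\end{proof}

\begin{rmk}
Proposition \ref{kappa} cannot be replaced by a computation of zeta functions. The bimodal germ $z(y^2+z^2)+x^3y$ and the trimodal germ $xz^2+y^3+x^6y$ have weights $(2,3,3;9)$ and $(1,3,4;9)$. For both, $e_n=0$ when $3$ divides $n$. For the other $n$, the sums $\sum\lfloor nw_i\rfloor$ coincide.
\end{rmk}

\section{Small versus large modality}\label{nonsimple}\label{sec5}

We now compare the germs of the list with all the others. The case of modality zero in the next theorem is due to Fichou \cite{F3}.

\begin{thm}\label{thm2}
\begin{enumerate}
\item Let $F$ and $G$ be blow-Nash equivalent Nash germs of finite Milnor number. If $F$ has modality at most three, then $G$ has the same modality.
\item The germ $x^3+y^4+z^4$ has modality four. It is blow-Nash equivalent to polynomial germs of finite Milnor number and arbitrarily large modality.
\end{enumerate}
\end{thm}

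\begin{proof}
(1) We may assume that the corank is two or three. Then $F\sim f+Q$ for a residual model $f$, and $G$ is Nash equivalent to some $g+Q$. If $g$ is in case (1) of Proposition \ref{list}, the proof of Theorem \ref{thm1} shows that it has the same row and weights as $f$. The modalities of $F$ and $G$ are then equal.

So assume that $g$ is deep. It has the same $e_n$ as $f$. If $g$ lies above $(\omega;N)$, the arcs with $\ord x_i\ge j\omega_i$, for $j\geq1$, show that
\begin{equation}\label{deep}
\alpha\le|\omega|/N,\qquad c_{N-1}\le|\omega|-d.
\end{equation}

Let $d=2$. Then $m\le5$. The models with $m=4$ and one real line have $\alpha>3/8$, contrary to \eqref{deep}. The models with $m=5$ have $\alpha>5/14$, and $\alpha>3/8$ outside row 4. In row 4, Proposition \ref{formula} gives $\deg e_j^0\le6-j$ for $j\le7$. Hence $c_7\ge2$ by \eqref{vn}, which excludes $(1,2;8)$.

Let $d=3$. The models in rows 5, 6 and 8 have $\alpha>5/6$, whereas a deep germ whose cubic curve has $\beta\ne2u+1$ has $\alpha\le5/6$. The models in rows 7, 9 and 10 have $\alpha>6/7$, whereas every deep germ has $\alpha\le6/7$.

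There remain the weights \eqref{last}. For $j=1,\dots,6$ the sum $\sum\lfloor jw_i\rfloor$ is at least $0,0,1,2,3,4$ respectively. Moreover $\deg\delta^0(h^{(j)})\le1$, except for $h^{(5)}=xz^2\pm x^5$, where this degree is at most $2$ and the sum is $4$. In this range a tail contributes only $\tau_{j,1}$, and $\deg\tau^0_{j,1}\le3-j$ by Lemma \ref{values}(1b). Thus $\deg e_j^0\le3-j$ for $j\le6$, and \eqref{vn} gives
$$c_4\ge2,\qquad c_5\ge3,\qquad c_6\ge4.$$
By \eqref{deep} this excludes $(1,1,2;5)$, $(2,1,2;6)$ and $(1,2,3;7)$.

Finally, if $g$ lies above $(2,3,5;12)$, then $\alpha\le5/6$ and $c_{11}\le7$. So $f$ has weights $(6,5,9;24)$, $(8,6,11;30)$ or $(10,8,15;40)$, and no branch. For $j=7,\dots,11$ the sum $\sum\lfloor jw_i\rfloor$ is at least $4,5,6,7,8$ respectively. Again $\deg\delta^0(h^{(j)})\le1$, except possibly for $h^{(8)}=xz^2\pm x^4$, where this degree is at most $2$ and the sum is $6$. Thus $\deg e_j^0\le4-j$ for $j\le11$, and $c_{11}\ge8$. This contradiction proves (1).

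(2) The Milnor algebra of $x^3+y^4+z^4$ has four basis monomials of weight at least $1$, namely $y^2z^2$, $xy^2z$, $xyz^2$ and $xy^2z^2$. So the modality is four. For $\theta\in[0,1]$, the heads $x^3+y^4+2\theta y^2z^2+z^4$ have no real critical point outside the origin. By Proposition \ref{triv},
$$x^3+y^4+z^4\ \sim\ G_n=x^3+(y^2+z^2)^2+(y+iz)^n+(y-iz)^n\qquad(n\ge5).$$
The polynomial $G_n$ is real. In the complex coordinates $a=y+iz$ and $b=y-iz$ it reads $x^3+a^2b^2+a^n+b^n$, which has finite Milnor number. For $\varepsilon\ne0$, the germ $G_n+\varepsilon b^2$ is analytically equivalent to $x^3+a^n+b^2$, of modality $\lfloor n/3\rfloor-1$. By semicontinuity, the modality of $G_n$ is at least $\lfloor n/3\rfloor-1$.
\end{proof}

\begin{rmk}
The finiteness of the Milnor number of $G$ is not automatic beyond the simple case, since $x^4+y^4\sim(x^2+y^2)^2$. The exclusion of deep germs does not use it. Hence every Nash germ blow-Nash equivalent to a model has its residual part in case (1) of Proposition \ref{list}. Its model is obtained from its head and its tails, and Theorem \ref{thm1} describes the whole blow-Nash class of each model.
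\end{rmk}

\end{document}
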